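\documentclass[11pt,fleqn]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\lcs}{\operatorname{lcs}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\head}[1]{\par\smallskip\noindent\textbf{\textit{#1}}}
\newcommand{\phase}[1]{\par\smallskip\noindent\textit{#1}}

\begin{document}

\title{Comparing compressed strings\\ in sublinear quantum time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider exact comparison of two strings of total length $N$,
given by straight-line programs (SLP) of lengths $\bar m$ and $\bar n$.
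The best classical algorithms for their longest common subsequence
take time at least linear in $N$, however well the strings compress.
Abboud et al.\ proved that the exponent of $N$ cannot be lowered
unless the Strong Exponential Time Hypothesis fails.
We show that a quantum algorithm can lower it:
the problem is solvable in time $O(\bar m\bar n N^{1-\delta})$,
for an absolute constant $\delta>0$.
The same bound holds for the edit distance,
for the best approximate match of a pattern in a text,
and for the shortest window containing the pattern as a subsequence.
No assumption is made on how similar the two strings are.
\end{abstract}

\section{Introduction}

A repetitive string can be stored as a straight-line program (SLP)
that is far shorter than the string, in extreme cases exponentially shorter.
One would like to compare two such strings
in less time than it takes to write either of them out.

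Tiskin \cite{Tis07} showed that, for the longest common subsequence (LCS),
one of the two strings need never be expanded.
For a text given by an SLP of length $\bar m$ and a plain pattern of length $n$,
his algorithm runs in time $O(\bar m n^{1.5})$,
which he later reduced to $O(\bar m n\log n)$ \cite{TisBook,Tis15}.
Compressing the pattern as well has brought little further gain.
For strings of total length $N$ and total SLP length $g$,
the best bounds are $gN$ up to logarithmic factors \cite{HLLW,Gaw,Tis15}.
Abboud, Backurs, Bringmann and K\"unnemann \cite{ABBK} explained this:
under the Strong Exponential Time Hypothesis (SETH),
no classical algorithm runs in time $g^{O(1)}N^{1-\delta}$ for any $\delta>0$.

In this paper, we give a quantum algorithm with such a running time.
It computes the exact LCS score in time $O(g^2N^{1-\delta})$.
We then extend it to edit distance, approximate matching
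and local subsequence recognition.
The constant $\delta$ is small, and we have not tried to optimise it.
The algorithm beats the classical bound only when $g$ is below a small power of $N$;
it gives no speedup on incompressible strings.

Earlier quantum algorithms for these measures either approximate the answer
\cite{BEGHS}, or need the answer to be small.
Childs et al.\ \cite{Childs} treat common subsequences of constant length.
The closest result is by Gibney, Jin, Kociumaka and Thankachan \cite{GJKT},
who compute the edit distance $k$ in time $\tilde O(\sqrt{Nk}+k^2)$.
To our knowledge, ours is the first sublinear bound
that covers arbitrary highly compressible strings,
whose LCS score and edit distance may both be of order $N$.

The algorithm has a classical phase that fills a table,
followed by a quantum search that consults the table.
This pattern is familiar from Ambainis et al.\ \cite{Amb19}.
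The classical phase is the tile precomputation of Hermelin et al.\ \cite{HLLW},
carried out with Tiskin's implicit matrices.
The classical algorithms go on to read every tile in full.
We arrange the tiles into a chain of Monge matrices,
and find a cheapest path through the chain
by a search whose cost is close to the square root of the matrix size.

\section{Comparison of compressed strings}

For a string $T$ of length $m$ and $0\le i\le i'\le m$,
we write $T(i,i']$ for the substring formed by characters $i+1,\dots,i'$,
and call it a \emph{window}.
The \emph{LCS score} $\lcs(U,V)$ is the greatest length
of a common subsequence of $U$ and $V$.
The \emph{edit distance} $\ed(U,V)$ is the least number of
insertions, deletions and substitutions that turn $U$ into $V$.

An \emph{SLP of length $\bar m$} defines $\bar m$ \emph{symbols} in turn,
each as a single character or as the concatenation of two earlier symbols.
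It represents the string defined by its last symbol.
Its \emph{depth} is the height of the derivation tree of that symbol.
Throughout, the text $T$ and the pattern $P$ have lengths $m,n\ge1$,
and are given by SLPs of lengths $\bar m$, $\bar n$.
We put $N=m+n$.
Characters are integers of $O(\log N)$ bits,
and $\tilde O$ hides factors polynomial in $\log N$.

Besides the two global measures, we consider two local problems.

\begin{definition}
The \emph{shortest-window problem} asks for a shortest window of $T$
that contains $P$ as a subsequence, or for a report that there is none.
\end{definition}

\begin{definition}
The \emph{best-match problem} asks for a window of $T$
at the least edit distance from $P$, and for this distance.
\end{definition}

With a plain pattern, local subsequence recognition was treated in \cite{Tis07},
and then solved in time $O(\bar m n)$ by Yamamoto et al.\ \cite{YBIT}.
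With a compressed pattern, time polynomial in $\bar m+\bar n$ is not to be expected.
Lifshits and Lohrey \cite{LL} proved that it is NP-hard to decide
whether $P$ is a subsequence of $T$,
and Lohrey \cite{Loh} has recently proved it PSPACE-complete.
The remaining question is therefore the dependence on $N$.
The lower bound of \cite{ABBK} states that, under SETH,
no classical algorithm computes the LCS score in time $O((gN)^{1-\varepsilon})$
for any $\varepsilon>0$, where $g=\bar m+\bar n$.
This holds even on instances with $g=\Theta(N^\alpha)$, for any fixed $0<\alpha<1$.

Our model is a classical word RAM that controls a quantum circuit
of one- and two-qubit gates.
The circuit may read the classical memory in superposition,
at polylogarithmic cost per access.
It never writes to that memory.
All quantum algorithms below have worst-case running times,
and are correct with probability at least $2/3$.

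\begin{theorem}
\label{th-main}
There is an absolute constant $\delta>0$ such that
$\lcs(T,P)$ and $\ed(T,P)$ can be computed,
and the shortest-window and best-match problems can be solved,
in quantum time $O(\bar m\bar n N^{1-\delta})$.
\end{theorem}

We will need the following standard normalisation.

\begin{lemma}[\cite{Ryt}]
\label{lm-balance}
An SLP of length $\bar m$ for a string of length at most $N$
can be converted in time $O(\bar m\log N)$ into an SLP for the same string
of length $O(\bar m\log N)$ and depth $O(\log N)$.
\end{lemma}

\section{Semi-local comparison}

This section collects known facts about alignments, in the form that we need.

\begin{definition}
The \emph{alignment graph} of $T$ and $P$ is the undirected plane graph
on the nodes $(i,j)$, $0\le i\le m$, $0\le j\le n$,
with $i$ increasing downwards and $j$ to the right.
Horizontal and vertical neighbours are joined by edges of length $1$.
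Nodes $(i-1,j-1)$ and $(i,j)$ are joined by an edge of length $0$
if the $i$-th character of $T$ equals the $j$-th character of $P$.
Node $(i,j)$ lies on \emph{diagonal} $j-i$.
We write $\dist$ for distance in this graph.
\end{definition}

\begin{lemma}
\label{lm-dist}
For $i\le i'$, the distance between $(i,j)$ and $(i',j')$ is
\begin{align*}
&(i'-i)+(j'-j)-2\lcs\bigl(T(i,i'],P(j,j']\bigr) && \text{if $j\le j'$,}\\
&(i'-i)+(j-j') && \text{if $j\ge j'$.}
\end{align*}
It is attained by a path inside the rectangle spanned by the two nodes.
\end{lemma}

\begin{proof}
Monotone paths in that rectangle attain both values.
For the lower bound, fix one node,
and regard the claimed value as a function of the other.
The fixed node divides the graph into four closed quadrants.
Every edge lies in one of them, and the formulas agree where quadrants meet.
It suffices to check that, in each quadrant,
the function changes along an edge by at most the edge's length.
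For the first formula, extending one string by a character
raises the LCS score by $0$ or $1$,
and extending both strings by the same character at the same end
raises it by exactly $1$.
The second formula is the absolute difference of the two diagonals.
\end{proof}

The \emph{semi-local scores} of strings $U$, $V$ are the LCS scores
of each string against all substrings of the other,
and of all prefixes of each against all suffixes of the other.

\begin{theorem}[Tiskin \cite{Tis07,TisBook,Tis15}]
\label{th-semi}
Let $|U|,|V|\le\ell$, where $\ell\ge2$.
The semi-local scores of $U$, $V$ have an implicit representation
by a permutation of size $|U|+|V|$, with the following properties.
\begin{itemize}
\item If $U=U'U''$, then the representation for $U$, $V$ can be computed
in time $O(\ell\log\ell)$ from those for $U'$, $V$ and $U''$, $V$.
The same holds for a factorisation of $V$.
\item In time $O(\ell\log\ell)$, the representation can be turned into
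a range tree that returns any semi-local score in time $O(\log^2\ell)$.
\end{itemize}
\end{theorem}

Edit distance reduces to LCS by the blow-up technique of \cite{TisBook}.
Let $\hat U$ be the string obtained by inserting a new character $\$$
before every character of $U$.
This increases the length of an SLP by at most a constant factor.

\begin{lemma}
\label{lm-blow}
We have $\ed(U,V)=|U|+|V|-\lcs(\hat U,\hat V)$.
\end{lemma}

\begin{proof}
Suppose that an alignment of $\hat U$ and $\hat V$ matches two original characters.
At most one of the two preceding copies of $\$$ is matched elsewhere,
so we may match these copies to each other without loss.
Hence, some optimal alignment pairs off the two-character blocks in order,
scoring $2$ on a pair of equal blocks and $1$ on a pair of unequal blocks.
For any such pairing, $|U|+|V|$ minus the score
is the cost of the corresponding edit script.
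\end{proof}

\section{Algorithmic techniques}

\subsection{Monge chains}

A matrix $M$ is \emph{Monge} if
$M(u,v)+M(u',v')\le M(u,v')+M(u',v)$ whenever $u\le u'$ and $v\le v'$.
This property survives transposition, passing to a submatrix,
multiplication by a positive number,
and addition of a function of the row alone or of the column alone.

\begin{definition}
A \emph{chain} $X$ consists of non-empty finite sets of integers
$X_0,\dots,X_L$, called \emph{layers},
and Monge matrices $M_t$ over $X_{t-1}\times X_t$, for $1\le t\le L$.
A \emph{path} is a sequence $x=(x_0,\dots,x_L)$ with $x_t\in X_t$.
Its \emph{cost} is $f(x)=\sum_t M_t(x_{t-1},x_t)$.
\end{definition}

A \emph{subchain} is obtained by replacing the layers with non-empty subsets.
The \emph{segment} $X[c:d]$ keeps only the layers $c,\dots,d$; we allow $c=d$.
A chain read backwards is again a chain.

We order paths coordinatewise,
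and write $x\wedge y$, $x\vee y$ for the coordinatewise minimum and maximum.
Summing the Monge inequalities gives
\begin{equation}
\label{eq-sub}
f(x\wedge y)+f(x\vee y)\le f(x)+f(y).
\end{equation}
The cheapest paths are therefore closed under $\wedge$.
We denote the least of them by $\opt(X)$.
A subchain that contains this path has the same $\opt$.
The next lemma is a case of the monotonicity
of submodular minimisers \cite{Top}.

\begin{lemma}
\label{lm-mono}
Fix a layer $c$.
\begin{enumerate}
\item[(a)] For $v\in X_c$, let $x^v$ be the least of the cheapest paths
with $x_c=v$. If $v\le v'$, then $x^v\le x^{v'}$.
\item[(b)] Let $c<L$. For $I\subseteq X_c$ and $v\in X_L$,
let $\varphi_I(v)$ be the least cost of a path with $x_c\in I$ and $x_L=v$.
If $\max I<\min J$, then $\varphi_I(v)-\varphi_J(v)$ is non-decreasing in $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The paths $x^v\wedge x^{v'}$ and $x^v\vee x^{v'}$
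pass through $v$ and $v'$ respectively.
By \eqref{eq-sub}, each is cheapest subject to this.
Hence $x^v\le x^v\wedge x^{v'}$.

(b) Let $v\le v'$, let $x$ attain $\varphi_J(v)$, and let $y$ attain $\varphi_I(v')$.
Then $x\wedge y$ goes through $I$ to $v$, and $x\vee y$ goes through $J$ to $v'$.
By \eqref{eq-sub},
$\varphi_I(v)+\varphi_J(v')\le\varphi_J(v)+\varphi_I(v')$.
\end{proof}

Once $x_c$ is fixed, the segments $X[0:c]$ and $X[c:L]$ are independent.
The path $x^v$ is thus the concatenation of the corresponding paths
of the two segments.

\begin{definition}
Let $I$ be an interval of the ordered set $X_c$, with endpoints $v\le v'$.
The \emph{strip} of $I$ in $X$ is the subchain with layers
$\{u\in X_t: x^v_t\le u\le x^{v'}_t\}$.
\end{definition}

By Lemma~\ref{lm-mono}(a), the strip of $I$ contains $x^u$ for every $u\in I$.
Cutting a graph along non-crossing optimal paths in this way
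is a classical device; see e.g.\ Maes \cite{Maes}.

\subsection{Balanced partitions}

Our plan is to cut a chain into a constant number of strips,
and to search over the strips by quantum minimum finding.
Equal intervals of one layer do not suffice for this,
since a single strip may still contain nearly all of every other layer.
Finding better cuts by binary search would cost a logarithmic factor
at every level of recursion, and this would destroy the speedup.
We therefore find the cuts by a second recursive procedure.

Let $s$ be a large integer constant, to be chosen later, and put
\[
r=2^{s+3},\qquad p=\frac1{12s}.
\]
In bounds such as $O(r)$ and $O(s)$, the hidden constants are absolute.

\begin{definition}
The \emph{excess} of layer $t$ is $e_t=\max(|X_t|-2,0)$.
Its \emph{mass} is $\mu_t=e_t^{\,p}$,
and its \emph{weight} is $\omega_t=\lceil\mu_t\rceil$.
We write $\mu(X)$ and $\omega(X)$ for the sums over all layers,
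and $\mu^-(X)$ for the mass of all layers but the last.
\end{definition}

The algorithm computes with weights, which are integers;
masses are used in the analysis.
We have $\mu_t\le\omega_t\le2\mu_t$, and a non-zero mass is at least $1$.
Since $p$ is small, removing layers reduces the mass much faster
than thinning them does.
This will pay for the many recursive calls that we make on segments.

The \emph{position} of a path $x$ in $X$,
and the \emph{share} of a strip $R$ of $X$, are
\[
\pi_X(x)=\sum_{t:\,e_t>0}\omega_t\,\frac{|\{u\in X_t:u<x_t\}|}{|X_t|-1},
\qquad
\sigma_X(R)=\sum_{t:\,e_t>0}\omega_t\,\frac{|R_t|-1}{|X_t|-1}.
\]
The position is non-decreasing in $x$, and lies between $0$ and $\omega(X)$.
The share of a strip is the difference of the positions of its two bounding paths.

\begin{lemma}
\label{lm-thin}
Let $X'$ be the layerwise union of one or two strips of $X$,
whose shares add up to at most $2\omega(X)/r$.
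Then $\mu(X')\le2^{-1/12}\mu(X)$.
\end{lemma}

\begin{proof}
Let $e'_t$ be the excess in $X'$.
If $e_t=0$, then $e'_t=0$, so we ignore such layers.
For the others, $|X_t|-1\le 2e_t$,
and $e'_t$ is at most the sum of $|R_t|-1$ over the given strips $R$.
Therefore
\[
\sum_t\mu_t\,\frac{e'_t}{e_t}\le\frac{4\omega(X)}r\le\frac{8\mu(X)}r=2^{-s}\mu(X).
\]
By concavity of $z\mapsto z^p$, we obtain
$\mu(X')=\sum_t\mu_t(e'_t/e_t)^p\le2^{-sp}\mu(X)$.
\end{proof}

Given consecutive layers of positive total weight, their \emph{median}
is the first layer at which the running sum of the weights
reaches half of the total.

\begin{lemma}
\label{lm-median}
The median has positive weight.
The layers before it carry at most $2/3$ of the total mass,
and so do the layers after it.
\end{lemma}

\begin{proof}
The first claim is immediate.
Let $A$ be either of the two sets of layers, and $B$ its complement.
Then $\mu(A)\le\omega(A)\le\omega(B)\le2\mu(B)$.
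\end{proof}

We now define the two problems that will call each other.

\begin{definition}
The \emph{optimum problem} for a chain $X$ asks for $\opt(X)$ and its cost.
The mass of this instance is $\mu(X)$.
\end{definition}

\begin{definition}
Let $\Pi$ be a predicate on the paths of $X$,
such that $\Pi(x)$ and $x\le y$ imply $\Pi(y)$.
The \emph{threshold problem} for $X$ and $\Pi$ asks for
the least $v$ in the last layer such that $\Pi(x^v)$ holds,
or for $+\infty$ if there is none.
The mass of this instance is $\mu^-(X)$.
\end{definition}

We use only predicates of the forms $x_c\ge u$ and $\pi_Y(x)\ge\theta$,
where $X$ is a subchain of $Y$.
Each of the two problems has a unique correct answer.

\begin{lemma}
\label{lm-partition}
Let $Y$ be a chain with $\omega(Y)>0$.
By solving $O(r)$ optimum and threshold instances of mass $\mu^-(Y)$,
we can partition the last layer of $Y$ into at most $r$ intervals
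whose strips have share at most $\omega(Y)/r$, and compute these strips.
\end{lemma}

\begin{proof}
For $k=1,\dots,r-1$, solve the threshold problem
with the predicate $\pi_Y(x)\ge k\omega(Y)/r$.
Cut the last layer just before each finite answer.
On each resulting interval, $\pi_Y(x^v)$ varies by at most $\omega(Y)/r$.
A bounding path of a strip is the answer to an optimum instance
whose last layer is a single point.
\end{proof}

\subsection{Quantum search in a chain}

\begin{lemma}
\label{lm-opt}
Let $X$ be an optimum instance of mass $\mu>0$.
By solving $O(r)$ optimum and threshold instances of mass at most $2\mu/3$,
we can list at most $2r$ subchains, each of mass at most $2^{-1/12}\mu$,
with the following property.
Among the subchains whose optimal cost is least,
the first one has the same $\opt$ as $X$.
\end{lemma}

\begin{proof}
Let $c$ be the median of all the layers.
Let $Y=X[0:c]$, and let $Z$ be $X[c:L]$ read backwards.
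By Lemma~\ref{lm-median}, both have positive weight,
and $\mu^-(Y),\mu^-(Z)\le2\mu/3$.
Apply Lemma~\ref{lm-partition} to each,
and take the common refinement of the two partitions of $X_c$.
It has at most $2r$ intervals.
We list their strips in $X$ in increasing order,
finding the bounding paths separately in $Y$ and in $Z$.

Each strip has share at most $(\omega(Y)+\omega(Z))/r\le2\omega(X)/r$,
so Lemma~\ref{lm-thin} bounds its mass.
If $u$ is the point of $\opt(X)$ in layer $c$, then $\opt(X)=x^u$,
which lies in the strip of the interval containing $u$.
No earlier strip contains a path of the same cost,
since $\opt(X)$ is the least such path.
\end{proof}

The next reduction is classical.
It is a randomised binary search on values that are not known in advance,
in the spirit of Chan's optimisation technique \cite{Chan}.

\begin{lemma}
\label{lm-thr}
A threshold instance of mass $\mu>0$ can be solved
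with probability at least $9/10$ by solving
\begin{itemize}
\item $O(r)$ optimum and threshold instances of mass at most $2\mu/3$;
\item $O(rs)$ optimum instances of mass at most $\mu$;
\item $O(s)$ threshold instances of mass at most $2^{-1/48}\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the instance be $X$, $\Pi$, and let $c$ be the median of the layers $0,\dots,L-1$.
For $Y=X[0:c]$, Lemma~\ref{lm-median} gives
$\mu^-(Y)\le2\mu/3$ and $\mu(Y)\ge\mu/3$.
By Lemma~\ref{lm-partition}, we partition $X_c$
into intervals $I_1<I_2<\cdots$, at most $r$ in number,
and compute their strips in $Y$.

For $i\le j$, let $X^{ij}$ be the subchain of $X$
in which the layers $0,\dots,c$ are replaced
by the union of the strips of $I_i$ and $I_j$.
By Lemma~\ref{lm-thin} applied to $Y$,
\[
\mu^-(X^{ij})\le\mu-(1-2^{-1/12})\mu(Y)
\le\frac{2+2^{-1/12}}3\,\mu<2^{-1/48}\mu.
\]

Write $\varphi_i$ for the function $\varphi_{I_i}$ of Lemma~\ref{lm-mono}(b).
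For a given $v\in X_L$, each of $\varphi_i(v)$ and $\Pi(x^v)$
can be evaluated by one optimum instance of mass at most $\mu$.
For $i<j$, let $\rho_{ij}$ be the least $v\in X_L$ with $\varphi_j(v)<\varphi_i(v)$,
or $+\infty$ if there is none.
By Lemma~\ref{lm-mono}(b),
\begin{equation}
\label{eq-root}
\varphi_j(v)<\varphi_i(v)\iff v\ge\rho_{ij}.
\end{equation}
The functions $\varphi_i$, $\varphi_j$ are the same in $X^{ij}$ as in $X$,
because the two strips contain a cheapest path of $Y$ to every point of $I_i\cup I_j$.
In $X^{ij}$, the least cheapest path to $v$ therefore passes through $I_j$
exactly when $\varphi_j(v)<\varphi_i(v)$.
It follows that $\rho_{ij}$ is the answer to the threshold problem
for $X^{ij}$ and the predicate $x_c\ge\min I_j$.

We maintain points $\lo<\hi$ of $X_L$,
with $\Pi(x^{\lo})$ false and $\Pi(x^{\hi})$ true.
We start with the extreme points of $X_L$;
if they fail this condition, then the answer is $\min X_L$ or $+\infty$.
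Call a pair $i<j$ \emph{open} if $\lo<\rho_{ij}\le\hi$.
By \eqref{eq-root}, the open pairs are determined
by the at most $2r$ values $\varphi_i(\lo)$, $\varphi_i(\hi)$.

While there is an open pair, we perform the following round.
Choose an open pair uniformly at random, and compute $\rho=\rho_{ij}$.
Let $\rho'$ be the predecessor of $\rho$ in $X_L$.
\begin{itemize}
\item If $\Pi(x^{\rho'})$ is true, set $\hi=\rho'$.
This closes all pairs whose value is at least $\rho$.
\item If $\Pi(x^{\rho})$ is false, set $\lo=\rho$.
This closes all pairs whose value is at most $\rho$.
\item Otherwise, return $\rho$.
\end{itemize}
Suppose that $q$ pairs are open,
and that the chosen one is the $k$-th in order of value.
Then at most $\max(k-1,q-k)$ pairs stay open,
and the average of this over $k$ is at most $3q/4$.
Initially $q\le r^2$.
Hence, after $O(s)$ rounds, the probability that we are still in the loop
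is at most $1/10$, and in that case we give up.

When no pair is open, all the comparisons \eqref{eq-root}
are constant for $\lo\le v\le\hi$.
So is the least index $i$ that minimises $\varphi_i(v)$.
For every such $v$, the path $x^v$ passes through $I_i$,
and its part in $Y$ lies in the strip of $I_i$.
It is therefore a path of $X^{ii}$.
We finish by solving the threshold problem for $\Pi$ and $X^{ii}$,
with the last layer restricted to the points from $\lo$ to $\hi$.
\end{proof}

We combine the two reductions by quantum divide and conquer
(cf.\ \cite{Childs,Allcock}).

\begin{theorem}
\label{th-chain}
For every $\varepsilon>0$, there is a constant $a$ with the following property.
Let $X$ be a chain of $L\ge1$ matrices,
whose layers are intervals of $\{1,\dots,w\}$.
Let every matrix element be an integer of $O(\log(2Lw))$ bits,
computable reversibly in time $\tau\ge1$.
Then $\opt(X)$ and its cost can be found
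in quantum time $O(\tau L^a w^{1/2+\varepsilon})$.
\end{theorem}

\begin{proof}
Say that an instance has \emph{level} $h$ if its mass is less than $2^{h/48}$.
The input has level
\[
H=\bigl\lfloor48\log_2\bigl((L+1)w^p\bigr)\bigr\rfloor+1.
\]
For every $h\le H$ and each of the two problems, we construct a unitary circuit.
Given a description of an instance of level $h$,
it writes the correct answer into its output register
with probability at least $2/3$.

\emph{Descriptions.}
An instance is described by a range of layers of the input, a direction,
a list of integer intervals for each layer, and possibly a predicate.
A recursive call intersects each layer with a union of at most two intervals,
which lengthens its list by at most one.
The recursion will have depth $O(H)$,
so all descriptions have size polynomial in $L+\log w$.
The same is true of the rational numbers used to compare positions.
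For fixed $s$, the work of one circuit outside its recursive calls
thus takes time $\tau\,(L+\log w)^{O(1)}$.
We call this a \emph{step}.

\emph{Base.}
An instance of level $h\le0$ has mass $0$.
For the optimum problem, every layer then has at most two points,
and we use dynamic programming.
For the threshold problem, this holds for every layer but the last,
and we add a binary search on the last layer.
Either takes one step.

\emph{Recursion.}
For $h>0$ we use Lemmas~\ref{lm-opt} and~\ref{lm-thr},
unless the mass is already $0$.
The factors $2/3$, $2^{-1/12}$, $2^{-1/48}$ lead to instances
of levels $h-24$, $h-4$, $h-1$ respectively.
Classical control is carried out reversibly, measurements are deferred,
and calls that are not needed are made on dummy instances.
The circuit is thus the same for all instances of its level.

Every call is repeated $O(s)$ times, and the majority answer is taken.
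Since correct answers are unique, this reduces its error probability to $r^{-4}$.
The $O(rs)$ calls prescribed by either lemma are then all correct,
except with probability $O(sr^{-3})$.

It remains to choose among the at most $2r$ subchains of Lemma~\ref{lm-opt}.
We order them by optimal cost, breaking ties by index.
With an exact oracle for the costs, the algorithm of D\"urr and H\o yer \cite{DH}
finds the minimum with probability $9/10$ in $O(\sqrt r)$ oracle calls.
We implement a call by running the amplified circuit on the selected subchain,
copying the cost, and running the circuit backwards.
On any superposition of indices, the resulting state
is within distance $O(r^{-2})$ of the exact one.
These errors add up \cite{BBBV}, to $O(r^{-3/2})$ in total.
One more call returns the path in the winning subchain.
For large $s$, both circuits of level $h$ therefore err
with probability less than $1/3$.

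\emph{Cost.}
Let $F_h$ and $G_h$ be the numbers of steps
in the optimum and the threshold circuit of level $h$.
We have $F_h=G_h=1$ for $h\le0$.
For $h>0$ and an absolute constant $\kappa\ge1$,
\begin{align*}
F_h&\le\kappa\bigl(rs\,(F_{h-24}+G_{h-24})+\sqrt r\,s\,F_{h-4}\bigr),\\
G_h&\le\kappa\bigl(rs\,(F_{h-24}+G_{h-24})+rs^2F_h+s^2G_{h-1}\bigr).
\end{align*}
Put $b=(1+\varepsilon)/2$, $\gamma=2^{bs/4}$ and $B=3\kappa rs^2$.
Recall that $r=2^{s+3}$.
Since $b>1/2$, we have $\gamma^{24}>2^{3s}$, and we can fix $s$ so large that
\[
\kappa rs(1+B)\gamma^{-24}\le\tfrac13,\qquad
\kappa\sqrt r\,s\,\gamma^{-4}\le\tfrac13,\qquad
\kappa s^2\gamma^{-1}\le\tfrac13.
\]
We claim that $F_h\le\gamma^{h+24}$ and $G_h\le B\gamma^{h+24}$ for all $h\ge-24$.
This is clear for $h\le0$.
For $h>0$, the recurrences give by induction first
$F_h\le\frac23\gamma^{h+24}$, and then
$G_h\le(\frac13+\frac B3+\frac B3)\gamma^{h+24}$.
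This proves the claim.
As $12sp=1$, we conclude that
\[
F_H\le\gamma^{25}\bigl((L+1)w^p\bigr)^{12bs}=\gamma^{25}(L+1)^{12bs}w^b.
\]
Multiplying by the time of a step gives the theorem.
\end{proof}

\subsection{From tiles to a chain}
\label{s-tiles}

A factorisation of each of $T$ and $P$ into non-empty \emph{pieces}
divides the alignment graph into rectangular \emph{tiles},
one for each pair of pieces.
It would be natural to take one matrix for each row of tiles,
but we cannot afford to compute even the implicit form of such a matrix.
Instead, we cross the tiles one at a time.

A \emph{staircase} is a path from $(m,0)$ to $(0,n)$
whose every edge goes up or to the right.
A staircase $S$ has exactly one node $S(d)$ on each diagonal $d$, $-m\le d\le n$.
Number the tiles $1,\dots,L$ row by row, starting from the top left.
Let $S_0$ follow the left and top sides of the graph.
Obtain $S_t$ from $S_{t-1}$ by replacing the left and top sides of tile $t$
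with its bottom and right sides.
Then $S_L$ follows the bottom and right sides of the graph.
Define
\[
M_t(d,d')=\dist\bigl(S_{t-1}(d),S_t(d')\bigr),\qquad -m\le d,d'\le n.
\]

\begin{lemma}
\label{lm-stair}
The matrices $M_t$ have the following properties.
\begin{enumerate}
\item[(a)] An element of $M_t$ can be computed by $O(1)$ arithmetic operations
and at most one semi-local score query on the two pieces of tile $t$.
\item[(b)] Every $M_t$ is Monge.
\item[(c)] In the chain $M_1,\dots,M_L$, the least cost of a path
with $x_0=d$ and $x_L=d'$ is $\dist(S_0(d),S_L(d'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If either of the two nodes is outside tile $t$,
then that node lies on both staircases.
The two nodes then lie on a common staircase.
By Lemma~\ref{lm-dist}, it is a shortest path between them, of length $|d-d'|$.
Otherwise, the first node is on the left or top side of the tile,
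and the second is on its bottom or right side.
If the second node exceeds the first in both coordinates,
then Lemma~\ref{lm-dist} expresses the distance by a semi-local score.
If not, the distance is again $|d-d'|$.

(b) Let $R$ be the plane graph formed by tile $t$ and the two staircases.
By Lemma~\ref{lm-dist} and the proof of (a),
every element of $M_t$ is attained by a path in $R$.
The boundary walk of the outer face of $R$
follows $S_{t-1}$ forwards and then $S_t$ backwards.
For $d<e$ and $d'<e'$, it visits
$S_{t-1}(d)$, $S_{t-1}(e)$, $S_t(e')$, $S_t(d')$ in this order.
By planarity, paths in $R$ attaining $M_t(d,e')$ and $M_t(e,d')$ share a node.
Exchanging their tails at this node gives the Monge inequality.

(c) The cost is at least the distance, by the triangle inequality.
Conversely, take a shortest path from $S_0(d)$ to $S_L(d')$.
Every path from a node of $S_{t-1}$ to a node of $S_L$ has a node on $S_t$.
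We can therefore choose nodes on $S_1,\dots,S_{L-1}$ in order along the path.
Their diagonals form a path of the chain with the required cost.
\end{proof}

We call this the \emph{staircase chain}.
Its layers have $N+1$ points each,
but its length $L$ depends only on the number of pieces.

\section{The algorithms}

\subsection{LCS and edit distance}

Let $a\ge1$ be the constant of Theorem~\ref{th-chain} for $\varepsilon=1/4$.
Put $\eta=1/(8a+4)$, and fix any $\delta$ with $0<\delta<\eta$.

\begin{algorithm}[LCS of two compressed strings]
\label{alg-lcs}
\leavevmode
\head{Input:}
SLPs of lengths $\bar m$, $\bar n$ for strings $T$, $P$ of total length $N$.

\head{Output:}
the score $\lcs(T,P)$.

\head{Description.}
Let $\ell=\lceil N^{1-\eta}\rceil$.

\phase{First phase (classical).}
Balance both SLPs by Lemma~\ref{lm-balance}.
Call a symbol \emph{short} if its string has length at most $\ell$.
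For every pair of short symbols, one from each SLP,
compute the representation and the range tree of Theorem~\ref{th-semi}.
A pair of single characters is handled directly.
Any other pair is obtained from two earlier pairs,
by expanding one of its symbols.

Descend each derivation tree from the root, stopping at short symbols.
This factorises $T$ and $P$ into pieces.
Store the boundaries of the pieces, and the symbol of each piece.
Every tile now has a range tree, which it may share with many other tiles.

\phase{Second phase (quantum).}
Take the staircase chain of Section~\ref{s-tiles}.
Restrict its first layer to $\{0\}$, and its last layer to $\{n-m\}$.
Find the least cost $D$ of a path by Theorem~\ref{th-chain},
evaluating matrix elements by Lemma~\ref{lm-stair}(a).
By Lemma~\ref{lm-stair}(c), $D$ is the distance between $(0,0)$ and $(m,n)$.
By Lemma~\ref{lm-dist}, the LCS score is $(N-D)/2$.

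\head{Cost analysis.}
\phase{First phase.}
There are $O(\bar m\bar n\log^2N)$ pairs of short symbols,
and each takes time $O(\ell\log\ell)$.
At each depth of a derivation tree, at most $N/\ell$ nodes are not short.
The descent therefore visits $O(N^\eta\log N)$ nodes,
and produces at most as many pieces.
The phase takes time $\tilde O(\bar m\bar nN^{1-\eta})$.

\phase{Second phase.}
The chain has $L=\tilde O(N^{2\eta})$ and $w=N+1$.
An element is obtained by $O(\log^2N)$ operations that only read the tables,
so it can be computed reversibly in time $\tau=\tilde O(1)$.
The phase takes time $\tilde O(N^{2a\eta+3/4})=\tilde O(N^{1-\eta})$.

The total is $\tilde O(\bar m\bar nN^{1-\eta})$,
which is $O(\bar m\bar nN^{1-\delta})$.
\end{algorithm}

By Lemma~\ref{lm-blow}, running Algorithm~\ref{alg-lcs} on $\hat T$ and $\hat P$
gives $\ed(T,P)$ within the same bound.

The strings do not have to be supplied in compressed form.

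\begin{corollary}
Let two strings of total length $N$ be given by quantum oracles for their characters,
and let their LZ77 factorisations have $z$ phrases in total.
Then their LCS score and their edit distance can be computed
in quantum time $O(z^2N^{1-\delta})$.
\end{corollary}

\begin{proof}
The factorisations can be computed in quantum time $\tilde O(\sqrt{zN})$ \cite{GJKT}.
They can be converted in time $\tilde O(z)$
to SLPs of length $O(z\log N)$ \cite{Ryt,KK}.
Algorithm~\ref{alg-lcs} then takes time $\tilde O(z^2N^{1-\eta})$.
A constant number of repetitions of each stage keeps the total error below $1/3$.
\end{proof}

\subsection{Local subsequence recognition and approximate matching}

Theorem~\ref{th-chain} optimises over the first and last layers
as well as the inner ones.
The choice of a window therefore costs nothing extra.

\begin{algorithm}[Shortest window]
\label{alg-window}
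\leavevmode
\head{Input:}
as in Algorithm~\ref{alg-lcs}.

\head{Output:}
a shortest window of $T$ containing $P$ as a subsequence, if there is one.

\head{Description.}
\phase{First phase.}
As in Algorithm~\ref{alg-lcs}.

\phase{Second phase.}
Restrict the first layer of the staircase chain to the nodes $(i,0)$,
and the last layer to the nodes $(i',n)$, where $0\le i,i'\le m$.
Multiply all the matrices by $N$.
Add $Nn+(N-1)i$ to the row of $M_1$ that belongs to $(i,0)$,
and subtract $(N-1)i'$ from the column of $M_L$ that belongs to $(i',n)$.
The matrices remain Monge.
By Lemma~\ref{lm-stair}(c), the least cost of a path with ends $i$, $i'$ is now
\[
N\,\Delta(i,i')+(i'-i),\qquad\text{where }
\Delta(i,i')=\dist\bigl((i,0),(i',n)\bigr)+n-(i'-i).
\]
By Lemma~\ref{lm-dist}, we have
$\Delta(i,i')=2\bigl(n-\lcs(T(i,i'],P)\bigr)$ for $i\le i'$,
and $\Delta(i,i')>2n$ for $i>i'$.
If $T(i,i']$ is a window containing $P$ as a subsequence,
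then the cost is its length, which is at most $m$.
In every other case, the cost is at least $2N-m>m$.

Find a cheapest path by Theorem~\ref{th-chain}.
If its cost is at most $m$, output the window given by its ends.
Otherwise, report that there is no window.

\head{Cost analysis.}
The matrix elements still have $O(\log N)$ bits,
so the time is $O(\bar m\bar nN^{1-\delta})$ as before.
\end{algorithm}

\begin{algorithm}[Best match]
\label{alg-match}
\leavevmode
\head{Input:}
as in Algorithm~\ref{alg-lcs}.

\head{Output:}
a window of $T$ at the least edit distance from $P$, and this distance.

\head{Description.}
\phase{First phase.}
As in Algorithm~\ref{alg-lcs}, on the strings $\hat T$ and $\hat P$.

\phase{Second phase.}
Restrict the first layer of the staircase chain to the nodes $(2i,0)$,
and the last layer to the nodes $(2i',2n)$.
Renumber the points of these two layers consecutively, preserving their order.
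By Lemmas~\ref{lm-dist}, \ref{lm-blow} and~\ref{lm-stair}(c),
the least cost of a path with ends $i\le i'$ is $2\ed(T(i,i'],P)$.
For $i>i'$, it exceeds $2n$, which is the cost for an empty window.
Find a cheapest path by Theorem~\ref{th-chain}.
Output the window given by its ends, and half of its cost.

\head{Cost analysis.}
All lengths grow by at most a constant factor,
so the time is $O(\bar m\bar nN^{1-\delta})$.
\end{algorithm}

This completes the proof of Theorem~\ref{th-main}.

\section{Conclusions}

We have shown that two SLP-compressed strings can be compared exactly,
both globally and locally, in quantum time $O(\bar m\bar nN^{1-\delta})$.
For the LCS problem, no classical algorithm has such a bound unless SETH fails.
Compression makes the number of distinct tiles small,
and the quantum search removes the need to read the tiles in full.

The best value of $\delta$ is open.
Ours is limited by the exponent of $L$ in Theorem~\ref{th-chain}.
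Lowering that exponent would also widen the range of compression ratios
in which the algorithm improves on the classical one.
Our local algorithms find one best window.
They do not solve the window-counting problems of \cite{Tis07},
and we have not addressed the question raised there,
whether classical time $O(\bar mn)$ suffices for LCS with a plain pattern.

The largest remaining question concerns strings that do not compress.
No truly subquadratic quantum algorithm is known
for their exact LCS score or edit distance.
The conditional lower bounds of Buhrman, Patro and Speelman \cite{BPS}
are of order $N^{1.5}$, and so leave room for one.
Our first phase alone takes about quadratic time on such strings,
so an algorithm of this kind would have to avoid computing most of the tiles.

\begin{thebibliography}{99}

\bibitem{ABBK}
A.~Abboud, A.~Backurs, K.~Bringmann, and M.~K\"unnemann.
Fine-grained complexity of analyzing compressed data:
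Quantifying improvements over decompress-and-solve.
In \emph{Proceedings of FOCS}, 2017.

\bibitem{Allcock}
J.~Allcock, J.~Bao, A.~Belovs, T.~Lee, and M.~Santha.
On the quantum time complexity of divide and conquer.
arXiv:2311.16401, 2023.

\bibitem{Amb19}
A.~Ambainis, K.~Balodis, J.~Iraids, M.~Kokainis, K.~Pr\=usis, and J.~Vihrovs.
Quantum speedups for exponential-time dynamic programming algorithms.
In \emph{Proceedings of SODA}, 2019.

\bibitem{BBBV}
C.~H. Bennett, E.~Bernstein, G.~Brassard, and U.~Vazirani.
Strengths and weaknesses of quantum computing.
\emph{SIAM Journal on Computing}, 26(5):1510--1523, 1997.

\bibitem{BEGHS}
M.~Boroujeni, S.~Ehsani, M.~Ghodsi, M.~Hajiaghayi, and S.~Seddighin.
Approximating edit distance in truly subquadratic time: Quantum and MapReduce.
In \emph{Proceedings of SODA}, 2018.

\bibitem{BPS}
H.~Buhrman, S.~Patro, and F.~Speelman.
A framework of quantum strong exponential-time hypotheses.
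In \emph{Proceedings of STACS}, 2021.

\bibitem{Chan}
T.~M. Chan.
Geometric applications of a randomized optimization technique.
\emph{Discrete and Computational Geometry}, 22(4):547--567, 1999.

\bibitem{Childs}
A.~M. Childs, R.~Kothari, M.~Kovacs-Deak, A.~Sundaram, and D.~Wang.
Quantum divide and conquer.
arXiv:2210.06419, 2022.

\bibitem{DH}
C.~D\"urr and P.~H\o yer.
A quantum algorithm for finding the minimum.
arXiv:quant-ph/9607014, 1996.

\bibitem{Gaw}
P.~Gawrychowski.
Faster algorithm for computing the edit distance between SLP-compressed strings.
In \emph{Proceedings of SPIRE}, 2012.

\bibitem{GJKT}
D.~Gibney, C.~Jin, T.~Kociumaka, and S.~V. Thankachan.
Near-optimal quantum algorithms for bounded edit distance
and Lempel--Ziv factorization.
In \emph{Proceedings of SODA}, 2024. arXiv:2311.01793.

\bibitem{HLLW}
D.~Hermelin, G.~M. Landau, S.~Landau, and O.~Weimann.
Unified compression-based acceleration of edit-distance computation.
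\emph{Algorithmica}, 65(2):339--353, 2013.

\bibitem{KK}
D.~Kempa and T.~Kociumaka.
Resolution of the Burrows--Wheeler transform conjecture.
In \emph{Proceedings of FOCS}, 2020.

\bibitem{LL}
Y.~Lifshits and M.~Lohrey.
Querying and embedding compressed texts.
In \emph{Proceedings of MFCS}, 2006.

\bibitem{Loh}
M.~Lohrey.
Compressed subsequence checking is PSPACE-complete.
arXiv:2609.14490, 2026.

\bibitem{Maes}
M.~Maes.
On a cyclic string-to-string correction problem.
\emph{Information Processing Letters}, 35(2):73--78, 1990.

\bibitem{Ryt}
W.~Rytter.
Application of Lempel--Ziv factorization
to the approximation of grammar-based compression.
\emph{Theoretical Computer Science}, 302:211--222, 2003.

\bibitem{Tis07}
A.~Tiskin.
Faster subsequence recognition in compressed strings.
arXiv:0707.3407, 2007.

\bibitem{TisBook}
A.~Tiskin.
Semi-local string comparison: Algorithmic techniques and applications.
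arXiv:0707.3619.

\bibitem{Tis15}
A.~Tiskin.
Fast distance multiplication of unit-Monge matrices.
\emph{Algorithmica}, 71(4):859--888, 2015.

\bibitem{Top}
D.~M. Topkis.
Minimizing a submodular function on a lattice.
\emph{Operations Research}, 26(2):305--321, 1978.

\bibitem{YBIT}
T.~Yamamoto, H.~Bannai, S.~Inenaga, and M.~Takeda.
Faster subsequence and don't-care pattern matching on compressed texts.
In \emph{Proceedings of CPM}, 2011.

\end{thebibliography}

\end{document}
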